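\documentclass[11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{mathrsfs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\e}{\varepsilon}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}

\title{Complete Toric Varieties Are Maximal in Intersection Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A singular toric variety need not be maximal. We show that every complete toric variety $X$ is maximal in $\Z_2$ intersection cohomology, taken in the sense of geometric extensions: $\IH^i(X(\R))$ and $\IH^{2i}(X(\C))$ have the same dimension, and $X(\C)$ has no intersection cohomology in odd degrees. The main step is a decomposition theorem over $\Z_2$ which holds on the real and on the complex points with the same multiplicities. It also shows that Stanley's toric $h$-vector is a lower bound for the real Betti numbers of every smooth projective variety mapping to $X$ with odd degree. Finally, we prove a Smith--Thom inequality for the intersection cohomology of nondegenerate complete intersections in $X$, and we show that this inequality is false for general real varieties.
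\end{abstract}

\maketitle

\section{Introduction}
In this paper, we compare the intersection cohomology of the real points of a toric variety with that of its complex points. A real variety $X$ is \emph{maximal} if $X(\R)$ and $X(\C)$ have the same sum of $\Z_2$ Betti numbers, so that the Smith--Thom inequality is an equality. Bihan, Franz, McCrory and van Hamel \cite{Bih} asked whether every toric variety is maximal, and proved this in dimension at most $3$. Hower \cite{How1} used the $\Z_2$ Hodge spaces of a fan to prove it for the toric varieties of Fano polyhedra. However, she also found a six dimensional projective counterexample \cite{How2}. We show that for complete toric varieties the answer becomes positive, degree by degree, when cohomology is replaced by intersection cohomology.

In Section \ref{ihsec}, we define the $\Z_2$ vector spaces $\IH^*(X(K))$ for $K=\R$ and $K=\C$. One takes the direct image of the constant sheaf from a resolution and discards the summands which are supported on proper subvarieties. For $K=\C$ and rational coefficients, this recipe gives the intersection cohomology of Goresky and MacPherson \cite{Bei}. With $\Z_2$ coefficients it gives the geometric extension of Hone and Williamson \cite{Hon2} and McNamara \cite{McN}, which on a toric variety is a parity sheaf in the sense of \cite{Jut}. The real version was introduced by Hone \cite{Hon1}, and other approaches to real intersection homology appear in \cite{Ham} and \cite{McC}. We stress that $\IH^*(X(\C))$ can differ from the middle perversity groups with $\Z_2$ coefficients. Our main result is the following.

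\begin{theorem}
Let $\Sigma$ be a complete fan and $X=X_{\Sigma}$. Then for every $i$
\begin{enumerate}
\item $\dim \IH^i(X(\R))=\dim \IH^{2i}(X(\C))$
\item $\IH^{2i+1}(X(\C))=0$.
\end{enumerate}
In particular, $\IH^*(X(\R))$ and $\IH^*(X(\C))$ have the same total dimension.
\end{theorem}

There is no hypothesis on the dimension or the singularities. The theorem does not decide which toric varieties are maximal in ordinary cohomology.

Section \ref{decsec} contains the main step, a decomposition theorem for a class of maps which we call split. The multiplicities are ranks of intersection forms. This idea is due to de Cataldo and Migliorini \cite{Cat1} and, in positive characteristic, to Juteau, Mautner and Williamson \cite{Jut}. For complex toric resolutions the decomposition is a case of the theory in \cite{Jut}, and its rational analogue is studied in \cite{Cat2}. On the real points there is no parity vanishing, and a stratum may have many components. We deal with both difficulties by building the splitting from real algebraic correspondences.

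In Section \ref{smithsec}, we prove a Smith--Thom inequality in intersection cohomology for varieties with split singularities. Section \ref{toricsec} is devoted to toric varieties. We show in Section \ref{fibsec} that toric fibrations are split, and we prove the above theorem in Section \ref{maxsec}. Section \ref{boundsec} gives a consequence for ordinary Betti numbers: if a smooth projective real variety $Z$ maps to $X_\Sigma$ with odd degree, then $\dim H^i(Z(\R))$ is at least the $i$th entry of the toric $h$-vector of $\Sigma$. Section \ref{cisec} treats complete intersections in $X_\Sigma$, and Section \ref{hodgesec} relates $\IH^*$ to the diagonal $\Z_2$ Hodge spaces. Section \ref{exsec} contains two examples. The second is a normal projective surface for which the Smith--Thom inequality fails in intersection cohomology.

Some notation: varieties, subvarieties and morphisms are defined over $\R$, and irreducible means irreducible over $\R$. The letter $K$ stands for $\R$ or $\C$, and $\e=\dim_{\R}K$. For a cone $\sigma$ in a fan, $O_\sigma$ is the corresponding torus orbit and $V(\sigma)$ is its closure, as in \cite{Ful}. Coefficients are in $\Z_2$ unless we specify otherwise.

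\section{Intersection cohomology of real and complex points}\label{ihsec}
\subsection{Complexes and correspondences}\label{corrsec}
Let $X$ be a complete variety. By a \emph{complex} on $X(K)$ we mean an object of the bounded derived category of sheaves of $\Z_2$ vector spaces with semialgebraically constructible cohomology. All functors are derived. Morphism spaces in this category are finite and idempotents split, so the Krull--Schmidt theorem holds. We will use the following standard consequence.
\begin{itemize}
\item[(KS)] Suppose $\F=\bigoplus_a \F_a$, and no two of the $\F_a$ have isomorphic indecomposable summands. An endomorphism of $\F$ with invertible diagonal blocks is invertible.
\end{itemize}
Indeed, the other blocks lie in the radical of the endomorphism ring.

Let $q:W\to Y$ be a morphism of smooth projective varieties of pure dimension. As $W(K)$ and $Y(K)$ are closed manifolds, we have pull-back and Gysin maps of complexes on $Y(K)$
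$$q^*:\Z_2\longrightarrow q_*\Z_2 \quad\mbox{and}\quad q_!:q_*\Z_2\longrightarrow \Z_2[\e(\dim Y-\dim W)].$$
Thus, if $\pi_1:Y_1\to X$ and $\pi_2:Y_2\to X$ have smooth projective sources, and $p:W\to Y_1$ and $q:W\to Y_2$ satisfy $\pi_1p=\pi_2q$, we obtain a map
$$q_!\,p^*:\pi_{1*}\Z_2\longrightarrow \pi_{2*}\Z_2[\e(\dim Y_2-\dim W)].$$

We also need the theorem of Borel and Haefliger \cite{Bor}; see also \cite{Ben}. A complete variety $C$ of pure dimension $j$ has a fundamental class $[C(K)]\in H_{\e j}(C(K))$, which is the image of the fundamental class of any resolution. On a smooth projective variety $Y$, the Poincar\'e duals of these classes define a ring homomorphism from the Chow ring to $H^*(Y(K))$. In particular, two subvarieties of complementary dimension have the same $\Z_2$ intersection number in $Y(\R)$ as in $Y(\C)$.

\subsection{The complex $\I_V$}\label{defsec}
Let $V$ be a complete irreducible variety. A \emph{resolution} of $V$ is a birational morphism $\pi:Y\to V$ with $Y$ smooth, projective and irreducible. Let $S\subset V$ be a dense open set over which $\pi$ is an isomorphism.

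\begin{definition}
Write the complex $\pi_*\Z_2$ on $V(K)$ as a sum of indecomposable complexes, and let $\I_V^K$ be the sum of those which are nonzero on $S(K)$. We set $\IH^i(V(K)):=H^i(V(K),\I^K_V)$.
\end{definition}

We often omit the superscript $K$. On $S(K)$ the complex $\I_V$ is the constant sheaf, and each of its indecomposable summands is the constant sheaf on a nonempty union of components. If $S'\subset S$ is a dense open set, then $S'(K)$ is dense in $S(K)$. Hence $\I_V$ does not depend on $S$. The next lemma is a form of the uniqueness argument in \cite{Hon2}, and we include a proof for both fields.

\begin{lemma}\label{unique}
The complex $\I_V$ has the following properties.
\begin{enumerate}
\item An endomorphism of $\I_V^{\oplus m}$ which is invertible on $S(K)$ is invertible.
\item If $Z$ is smooth, projective and irreducible and $f:Z\to V$ is generically finite of odd degree, then $\I_V$ is a direct summand of $f_*\Z_2$.
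\item Up to isomorphism, $\I_V$ does not depend on the resolution.
\end{enumerate}
\end{lemma}

To prove (1), note that some power of the endomorphism is an idempotent $e$, because the endomorphism ring is finite. Then $e$ is the identity on $S(K)$. The image of $1-e$ is a summand which vanishes on $S(K)$, so it is zero by the Krull--Schmidt theorem.

For (2), resolve the rational map from $Z$ to $Y$. We get a smooth projective $W$ with a birational morphism $q:W\to Z$ and a morphism $p:W\to Y$ of odd degree such that $\pi p=fq$. A general fiber of $p$ or $q$ over a $K$-point has an odd number of $K$-points. Hence both maps
$$\pi_*\Z_2\xrightarrow{\ q_!p^*\ } f_*\Z_2\xrightarrow{\ p_!q^*\ }\pi_*\Z_2$$
send the global section $1$ to $1$, and their composite is the identity on $S(K)$. By (1), the induced endomorphism of $\I_V$ is invertible. It factors through $f_*\Z_2$, which gives (2).

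Now suppose $f$ is a second resolution, and shrink $S$ so that $f$ is also an isomorphism over $S$. By (2) and the Krull--Schmidt theorem, each of the two candidates for $\I_V$ is a summand of the other. This proves Lemma \ref{unique}.

\begin{remark}
If $V$ is smooth then $\I_V=\Z_2$, since $\pi_!\pi^*$ is the identity. In general $\pi_*\Z_2$ is Verdier self-dual up to a shift, and hence so is $\I_V$. Thus $\IH^*(V(K))$ satisfies Poincar\'e duality.
\end{remark}

\section{A decomposition theorem over $\Z_2$}\label{decsec}
\subsection{Split maps and intersection forms}\label{splitsec}
Let $X$ be a complete variety with a \emph{stratification}. By this we mean a finite partition into smooth, irreducible, quasi-projective, locally closed subvarieties $S$ such that each closure $\overline{S}$ is a union of strata. We regard $\I_{\overline S}$ as a complex on $X(K)$.

\begin{definition}
Let $Y$ be smooth, projective and irreducible. A morphism $\pi:Y\to X$ is \emph{split} if for each stratum $S$ there is a projective variety $F_S$, possibly empty, such that
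\begin{enumerate}
\item $\pi^{-1}(S)$, with its reduced structure, is isomorphic to $S\times F_S$ over $S$
\item for $K=\R$ and $K=\C$, the classes $[C(K)]$ of the irreducible closed subvarieties $C\subset F_S$ span $H_*(F_S(K))$.
\end{enumerate}
\end{definition}

Suppose $\pi$ is split, and fix $S$ and $j\geq 0$. Let $C$ and $C'$ be irreducible closed subvarieties of $F_S$ such that $S\times C$ has codimension $j$ in $Y$ and $\dim C'=j$. For $x\in S(\C)$, let
$$\langle C,C'\rangle\in\Z_2$$
be the intersection number of $\overline{S\times C}$ and $\{x\}\times C'$ in $Y(\C)$. This number is locally constant in $x$ and is unchanged by conjugating $x$. As $S$ is irreducible, it does not depend on $x$. We define $m_{S,j}(\pi)$ to be the rank of the matrix $(\langle C,C'\rangle)$.

If $x\in S(\R)$, then by Section \ref{corrsec} the same number $\langle C,C'\rangle$ is the intersection number in $Y(\R)$. Thus one matrix serves for the complex points and for every component of the real points.

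\subsection{The local spaces $J_x$}\label{localsec}
Let $x\in S(K)$ and let $i:S(K)\to X(K)$ be the inclusion. For a complex $\F$ we define
$$J^n_x(\F):=\mathrm{im}\left(H^n(i^!\F)_x\longrightarrow H^n(i^*\F)_x\right).$$
This is additive in $\F$. If $\F$ is supported on $S(K)$ near $x$, then $i^!\F=i^*\F$ near $x$, and $J_x^*(\F)$ is the whole cohomology of the stalk.

\begin{lemma}\label{detect}
If $J^*_x(\F)=0$ for all $x\in X(K)$, then $\F=0$.
\end{lemma}

Suppose $\F\neq 0$. Choose a stratum $S$ of largest dimension with a point $x\in S(K)$ where $\F_x\neq0$. Any other stratum whose closure contains $x$ has larger dimension. Hence $\F$ is supported on $S(K)$ near $x$, and $J^*_x(\F)\neq 0$. This proves Lemma \ref{detect}.

\begin{lemma}\label{rank}
Let $\pi$ be split and $x\in S(K)$. Then $J_x^{\e j}(\pi_*\Z_2)$ has dimension $m_{S,j}(\pi)$, and $J_x^n(\pi_*\Z_2)=0$ in all other degrees.
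\end{lemma}

To prove the lemma, take a small open neighborhood $U$ of $x$ such that $B=U\cap\overline S(K)$ is an open ball in $S(K)$. Poincar\'e duality in the manifold $\pi^{-1}(U)$ identifies cohomology with supports and Borel--Moore homology:
$$H^n(B,i^!\pi_*\Z_2)=H^n_{\pi^{-1}(B)}(\pi^{-1}(U))\cong H^{BM}_{\e\dim Y-n}(B\times F_S(K)).$$
By the K\"unneth formula, the groups on the right are spanned by the classes $[B]\times[C(K)]$. The stalk of $\pi_*\Z_2$ at $x$ has cohomology $H^*(F_S(K))$. The image of $[B]\times[C(K)]$ in this stalk is the restriction $u_C$ of the cohomology class of $\overline{S\times C}$ to the fiber over $x$. Hence $J_x^*(\pi_*\Z_2)$ is spanned by the $u_C$. If $S\times C$ has codimension $j$, then $u_C$ has degree $\e j$ and
\begin{equation}\label{eval}
u_C\bigl([C'(K)]\bigr)=\langle C,C'\rangle .
\end{equation}
The classes $[C'(K)]$ span the homology of the fiber. So the span of the $u_C$ of degree $\e j$ has dimension equal to the rank of the matrix (\ref{eval}), and we have Lemma \ref{rank}.

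The proof also shows that $\langle C,C'\rangle$ is given by a bilinear form on $H_*(F_S(K))$. Its rank may therefore be computed from any family of subvarieties whose classes span.

\subsection{The decomposition}\label{thmsec}
\begin{theorem}
Let $\pi:Y\to X$ be split. Then for $K=\R$ and for $K=\C$ there is an isomorphism of complexes on $X(K)$
\begin{equation}\label{decomp}
\pi_*\Z_2\;\cong\;\bigoplus_{S,\,j}\ \I^K_{\overline S}\,[-\e j]^{\oplus m_{S,j}(\pi)} .
\end{equation}
\end{theorem}

To prove the theorem, choose for each stratum a resolution $\pi_S:Y_S\to\overline S$ which is an isomorphism over $S$. Let $C\subset F_S$ be an irreducible closed subvariety and $\widetilde C$ a resolution of $C$. By Hironaka's theorem, $S\times\widetilde C$ has a smooth projective compactification $W_C$ on which the natural maps extend to morphisms
$$p:W_C\longrightarrow Y_S\quad\mbox{and}\quad q:W_C\longrightarrow Y.$$
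We have $\pi_Sp=\pi q$. Moreover $p^{-1}(S)=S\times\widetilde C$, because $S\times\widetilde C$ is dense in $W_C$ and proper over $S$.

Suppose $S\times C$ has codimension $j$ and $\dim C'=j$. Using $W_C$ and $W_{C'}$ respectively, we define
\begin{align*}
\alpha_C&:=q_!\,p^*:\ \pi_{S*}\Z_2[-\e j]\longrightarrow\pi_*\Z_2,\\
\beta_{C'}&:=p_!\,q^*:\ \pi_*\Z_2\longrightarrow\pi_{S*}\Z_2[-\e j].
\end{align*}
Consider the stalks at a point $x\in S(K)$. The map $\alpha_C$ sends the global section $1$ to the class of $\overline{S\times C}$, so on the stalk it sends $1$ to $u_C$. Over $S$ the map $p$ is a projection, so on the stalk $\beta_{C'}$ is evaluation on $[C'(K)]$. By (\ref{eval}), the composite $\beta_{C'}\alpha_C$ is multiplication by $\langle C,C'\rangle$ on all of $S(K)$.

Let $m=m_{S,j}(\pi)$, and choose $C_1,\dots,C_m$ and $C_1',\dots,C'_m$ so that the matrix $(\langle C_a,C'_b\rangle)$ is invertible. Set $\F_{S,j}:=\I_{\overline S}[-\e j]^{\oplus m}$. The complex $\I_{\overline S}$ is a summand of $\pi_{S*}\Z_2$, and any choice of inclusion and projection consists of isomorphisms over $S(K)$. Composing these with the $\alpha_{C_a}$ and the $\beta_{C'_b}$ gives maps
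$$\F_{S,j}\longrightarrow\pi_*\Z_2\longrightarrow\F_{S,j}$$
whose composite is invertible on $S(K)$. By Lemma \ref{unique}(1), the composite is invertible.

Next, we add over all $S$ and $j$ to obtain
\begin{equation}\label{alphabeta}
\bigoplus_{S,j}\F_{S,j}\xrightarrow{\ \alpha\ }\pi_*\Z_2\xrightarrow{\ \beta\ }\bigoplus_{S,j}\F_{S,j}.
\end{equation}
An indecomposable summand of $\F_{S,j}$ is supported in $\overline S(K)$, and on $S(K)$ it is nonzero and concentrated in degree $\e j$. It therefore determines $S$ and $j$. By (KS), the composite $\beta\alpha$ is invertible, and so
$$\pi_*\Z_2\cong\mathscr{R}\oplus\bigoplus_{S,j}\F_{S,j}$$
for some complex $\mathscr R$. For $x\in S(K)$, the space $J^{\e j}_x(\F_{S,j})$ has dimension $m_{S,j}(\pi)$. By Lemma \ref{rank}, these spaces already account for all of $J^*_x(\pi_*\Z_2)$. Hence $J^*_x(\mathscr R)=0$ for every $x$. Lemma \ref{detect} gives $\mathscr R=0$, and the theorem holds.

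\subsection{Lifting the decomposition}\label{liftsec}
\begin{definition}
A complete irreducible variety $X$ has \emph{split singularities} if it has a stratification such that each $\overline S$ has a resolution $\pi_S:Y_S\to\overline S$ which is an isomorphism over $S$ and is split as a map to $X$.
\end{definition}

The fiber of $\pi_S$ over $S$ is a point, so (\ref{decomp}) becomes
\begin{equation}\label{recursion}
\pi_{S*}\Z_2\;\cong\;\I^K_{\overline S}\ \oplus\bigoplus_{S'\subset\overline S\setminus S,\ j}\I^K_{\overline{S'}}\,[-\e j]^{\oplus m_{S',j}(\pi_S)} .
\end{equation}
We need to lift the case $K=\C$ to two other bounded constructible derived categories $\mathcal D$ on $X(\C)$, each with a coefficient ring $R$.
\begin{itemize}
\item[(a)] Sheaves of $\Z_2$ vector spaces which are equivariant for complex conjugation. Here $R=\Z_2$, and we let $r$ be the functor which forgets the action.
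\item[(b)] Sheaves of modules over the ring $R$ of $2$-adic integers. Here we let $r$ be derived reduction mod $2$.
\end{itemize}
In both cases pull-back and Gysin maps exist in $\mathcal D$, and $r$ is compatible with them and with direct images. Also, a map is invertible as soon as its image under $r$ is invertible. In case (b) this follows from Nakayama's lemma, applied to the stalks of the cone.

\begin{lemma}\label{lift}
Suppose $X$ has split singularities. In either case there are objects $\G_S$ of $\mathcal D$ with $r(\G_S)\cong\I^{\C}_{\overline S}$ and
$$\pi_{S*}R\;\cong\;\G_S\ \oplus\bigoplus_{S'\subset\overline S\setminus S,\ j}\G_{S'}[-2j]^{\oplus m_{S',j}(\pi_S)} .$$
\end{lemma}

We prove the lemma by induction on $\dim S$. For $S'\subset\overline S\setminus S$ the object $\G_{S'}$ is already defined, as a summand of $\pi_{S'*}R$. Let $\mathscr B$ be the sum over $S'$ and $j$ in the statement. The correspondences used in (\ref{alphabeta}) give maps $\mathscr B\to\pi_{S*}R\to\mathscr B$ in $\mathcal D$. After applying $r$, the composite has invertible diagonal blocks, as in Section \ref{thmsec}, and so it is invertible by (KS). Hence it is invertible in $\mathcal D$, and $\pi_{S*}R\cong\G_S\oplus\mathscr B$ for some $\G_S$. Comparing with (\ref{recursion}) and using the Krull--Schmidt theorem, we get $r(\G_S)\cong\I^\C_{\overline S}$. This proves Lemma \ref{lift}.

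\section{The Smith--Thom inequality}\label{smithsec}
\begin{theorem}
If $X$ has split singularities, then
$$\dim\IH^*(X(\R))\leq\dim\IH^*(X(\C)).$$
Equality holds if the split resolution of $X$ is a maximal variety.
\end{theorem}

To prove the theorem, let $G$ be the group of order two generated by conjugation, and take the objects $\G_S$ from case (a) of Lemma \ref{lift}. The group $G$ acts freely on $Y_S(\C)\setminus Y_S(\R)$, so for large $n$ we have
$$\dim H^n_G(Y_S(\C))=\dim H^n_G(Y_S(\R))=\dim H^*(Y_S(\R)).$$
We expand the left side by Lemma \ref{lift}, and the right side by (\ref{recursion}) with $K=\R$. The multiplicities in the two expansions are the same. Induction on $\dim S$ therefore gives
$$\dim H^n_G(X(\C),\G_S)=\dim\IH^*(\overline S(\R))\quad\mbox{for large } n.$$
On the other hand, there is a spectral sequence
$$H^a(G,\IH^b(\overline S(\C)))\Longrightarrow H^{a+b}_G(X(\C),\G_S),$$
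and $\dim H^a(G,M)\le\dim M$ for every $\Z_2[G]$-module $M$. Hence
$$\delta_S:=\dim\IH^*(\overline S(\C))-\dim\IH^*(\overline S(\R))\geq0$$
for every stratum. The open stratum $S$ gives the inequality. By (\ref{recursion}), the number $\dim H^*(Y_S(\C))-\dim H^*(Y_S(\R))$ is $\delta_S$ plus a nonnegative combination of the other $\delta_{S'}$. If $Y_S$ is maximal then $\delta_S=0$, which completes the proof.

\section{Toric varieties}\label{toricsec}
Throughout this section $\Sigma$ is a complete fan in a lattice $N$, and $X=X_\Sigma$ is stratified by its torus orbits.

\subsection{Toric fibrations are split}\label{fibsec}
Let $\Sigma'$ be the fan of a smooth projective toric variety $Y$, in a lattice $N'$. A \emph{toric fibration} $\pi:Y\to X$ is the morphism given by a surjective map $\varphi:N'\to N$ which takes each cone of $\Sigma'$ into a cone of $\Sigma$. Toric resolutions are the main examples. We say $\tau\in\Sigma'$ \emph{lies over} $\sigma\in\Sigma$ if $\varphi$ maps the relative interior of $\tau$ into that of $\sigma$.

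Fix $\sigma$. Let $L=N\cap\mathrm{span}\,\sigma$ and $L'=\varphi^{-1}(L)$. Let $U^\sigma$ be the affine toric variety of $\sigma$ in the lattice $L$. The cones $\tau\in\Sigma'$ with $\varphi(\tau)\subset\sigma$ form a fan in $L'$ with support $\varphi^{-1}(\sigma)$, and we write $Y^\sigma$ for its smooth toric variety. As $\varphi$ is surjective, it maps a complement of $L'$ in $N'$ isomorphically onto a complement of $L$ in $N$. So over the affine chart of $\sigma$, the map $\pi$ is a product
$$O_\sigma\times Y^\sigma\longrightarrow O_\sigma\times U^\sigma .$$
Hence $\pi^{-1}(O_\sigma)\cong O_\sigma\times F_\sigma$, where $F_\sigma\subset Y^\sigma$ is the fiber over the fixed point of $U^\sigma$. Each $\tau$ lying over $\sigma$ defines an orbit closure $C_\tau$ of $Y^\sigma$ contained in $F_\sigma$. It is smooth and projective, and the closure of $O_\sigma\times C_\tau$ in $Y$ is $V(\tau)$.

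\begin{lemma}\label{cells}
There is a set of cones $\tau$ lying over $\sigma$, independent of $K$, for which the classes $[C_\tau(K)]$ form a basis of $H_*(F_\sigma(K))$.
\end{lemma}

To prove the lemma, choose $v\in L'$ such that $\varphi(v)$ is in the relative interior of $\sigma$ and $v$ is not in any hyperplane spanned by a cone of the fan of $Y^\sigma$. Let $\lambda$ be the corresponding one parameter subgroup. Its fixed points in $Y^\sigma$ are the points $y_\gamma$ given by the maximal cones $\gamma$.

Write $v=\sum a_in_i$ in the basis $n_i$ of $L'$ which generates $\gamma$. Every $a_i$ is nonzero. The chart of $\gamma$ is an affine space, and $\lambda(t)$ multiplies its $i$th coordinate $z_i$ by $t^{a_i}$. This chart is open and invariant. Hence the points of $Y^\sigma$ which tend to $y_\gamma$ as $t\to\infty$ form the affine space
$$A_\gamma=\{z_i=0\ \mbox{ whenever }\ a_i>0\}.$$
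Every nonconstant monomial on $U^\sigma$ has positive weight for $\lambda$. So the only point of $U^\sigma$ with a limit as $t\to\infty$ is the fixed point, and $A_\gamma\subset F_\sigma$. Conversely, every point of $F_\sigma$ has a limit, since $F_\sigma$ is projective. Thus $F_\sigma$ is the disjoint union of the $A_\gamma$. The closure of $A_\gamma$ is $C_\tau$, where $\tau$ is generated by the $n_i$ with $a_i>0$.

Ordering the fixed points by the weight of $\lambda$ on an ample line bundle, we get a filtration of $F_\sigma$ by closed subvarieties whose successive differences are the $A_\gamma$ \cite{Bia}. The Borel--Moore homology of $A_\gamma(K)$ has dimension one, and is generated by the restriction of $[C_\tau(K)]$. The connecting maps in the long exact sequences of the filtration are therefore zero, and Lemma \ref{cells} follows.

Combining Lemma \ref{cells} with Section \ref{decsec}, we obtain a decomposition theorem for real toric fibrations.

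\begin{proposition}
Every toric fibration $\pi:Y\to X$ is split, and for $K=\R$ and $K=\C$
$$\pi_*\Z_2\cong\bigoplus_{\sigma\in\Sigma,\ j}\I^K_{V(\sigma)}[-\e j]^{\oplus m_{\sigma,j}(\pi)} .$$
Here $m_{\sigma,j}(\pi)$ is the rank mod $2$ of the matrix of intersection numbers $V(\tau)\cdot C_{\tau'}$, where $\tau$ and $\tau'$ lie over $\sigma$ and $\dim\tau=\dim C_{\tau'}=j$.
\end{proposition}

\begin{remark}
The surjectivity of $\varphi$ is needed. For the map $z\mapsto z^2$ of $\mathbb P^1$, the real direct image vanishes on exactly one of the two components of the open orbit.
\end{remark}

\subsection{Maximality}\label{maxsec}
Every complete fan has a smooth projective subdivision. So each orbit closure has a toric resolution $\pi_\sigma:Y_\sigma\to V(\sigma)$, and by the proposition $X$ has split singularities. We now prove the theorem of the introduction, together with its local version.

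\begin{theorem}
For every $i$ we have
$$\dim\IH^i(X(\R))=\dim\IH^{2i}(X(\C))\quad\mbox{and}\quad\IH^{2i+1}(X(\C))=0.$$
The same relations hold between the stalk cohomology groups of $\I_X^\R$ and $\I_X^\C$ at any real point of $X$.
\end{theorem}

To prove the theorem, let $P^K_\sigma(t)$ be the Poincar\'e polynomial of $\IH^*(V(\sigma)(K))$, and let $Q^K_\sigma(t)$ be that of $H^*(Y_\sigma(K))$. Taking cohomology in (\ref{recursion}) gives
\begin{equation}\label{poincare}
P^K_\sigma(t)=Q^K_\sigma(t)-\sum_{\rho\supsetneq\sigma,\ j}m_{\rho,j}(\pi_\sigma)\,t^{\e j}P^K_\rho(t).
\end{equation}
Lemma \ref{cells}, applied to the map from $Y_\sigma$ to a point, shows that $Q_\sigma^\C(t)=Q_\sigma^\R(t^2)$. The multiplicities in (\ref{poincare}) do not depend on $K$. By induction on $\dim V(\sigma)$ we obtain $P^\C_\sigma(t)=P^\R_\sigma(t^2)$, and the zero cone gives the first statement.

For the second statement, take stalks at a real point $x$ in (\ref{recursion}). We get the same recursion, with $Y_\sigma$ replaced by the fiber of $\pi_\sigma$ over $x$. Lemma \ref{cells} applies to this fiber, and the same induction completes the proof.

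\begin{remark}
The polynomial $Q^\R_\sigma$ is the $h$-polynomial of the fan of $Y_\sigma$. Thus (\ref{poincare}) computes the real intersection Betti numbers from the fan by linear algebra over $\Z_2$.
\end{remark}

\subsection{Lower bounds for real Betti numbers}\label{boundsec}
Let $\mathit{IC}$ be the rational intersection complex of $X(\C)$, normalized to be the constant sheaf in degree zero on the torus. Let $h_i(\Sigma)$ be the dimension of $H^{2i}(X(\C),\mathit{IC})$, and let $g_i(\sigma)$ be the dimension of the degree $2i$ cohomology of its stalk on $O_\sigma$. These numbers are Stanley's toric $h$- and $g$-numbers \cite{Sta}, \cite{Fie}.

\begin{corollary}
Let $Z$ be a smooth projective irreducible real variety, and let $f:Z\to X$ be generically finite of odd degree. Then
$$\dim H^i(Z(\R))\geq h_i(\Sigma)\quad\mbox{for all } i .$$
Moreover, for $x\in O_\sigma(\R)$ the real points of the fiber satisfy $\dim H^i(f^{-1}(x)(\R))\geq g_i(\sigma)$.
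\end{corollary}

Here $Z$ need not be toric or maximal. In particular, the corollary applies to every real resolution of $X$.

To prove the corollary, let $\G$ be the object attached to the open orbit in case (b) of Lemma \ref{lift}, and let $\pi$ be the chosen toric resolution of $X$. By the decomposition theorem \cite{Bei}, the complex $\pi_*\Q_2$ is a sum of shifted simple perverse sheaves. The only one which is nonzero on the torus is $\mathit{IC}\otimes\Q_2$. As $\G\otimes\Q_2$ is a summand of $\pi_*\Q_2$ which is nonzero on the torus, it contains $\mathit{IC}\otimes\Q_2$ as a summand. This gives
$$h_i(\Sigma)\leq\mathrm{rank}\,H^{2i}(X(\C),\G)\leq\dim\IH^{2i}(X(\C))=\dim\IH^i(X(\R))\leq\dim H^i(Z(\R)).$$
The second inequality is the universal coefficient theorem, the equality is the theorem of Section \ref{maxsec}, and the last inequality is Lemma \ref{unique}(2). The same chain holds for the stalks at $x$. The stalk of $f_*\Z_2$ computes the cohomology of the real fiber, and the corollary follows.

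\subsection{Nondegenerate complete intersections}\label{cisec}
Let $Z\subset X$ be the zero scheme of $c$ real sections of line bundles on $X$. We say $Z$ is \emph{nondegenerate} if each $Z\cap O_\sigma$ is empty or smooth of codimension $c$ in $O_\sigma$. An example is the hypersurface defined by a generic real polynomial in the toric variety of its Newton polytope, however singular that toric variety may be.

\begin{proposition}
Each irreducible component $V$ of a nondegenerate complete intersection has split singularities. Hence $\dim\IH^*(V(\R))\leq\dim\IH^*(V(\C))$.
\end{proposition}

To prove the proposition, partition $Z$ into the irreducible components of the varieties $Z\cap O_\sigma$. Let $Z_\sigma$ be the preimage of $Z$ in $Y_\sigma$. Each orbit of $Y_\sigma$ maps smoothly onto an orbit of $X$, so $Z_\sigma$ meets every orbit in a smooth subscheme of codimension $c$. Hence $Z_\sigma$ is smooth, and its intersection with the open orbit is dense. The connected components of $Z_\sigma$ are therefore resolutions $Y_S\to\overline S$, one for each piece $S\subset O_\sigma$, and each is an isomorphism over $S$.

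Let $S'\subset O_\rho$ be a piece with $\rho\supset\sigma$. Its preimage in $Z_\sigma$ is $S'\times F_\rho$, where $F_\rho$ is the fiber of $\pi_\sigma$ over $O_\rho$. By Zariski's main theorem $F_\rho$ is geometrically connected, so this preimage lies in a single $Y_S$. It follows that our partition is a stratification, and that each $Y_S$ has fiber $F_\rho$ or the empty fiber over $S'$. Lemma \ref{cells} shows that these resolutions are split, and the theorem of Section \ref{smithsec} gives the inequality.

\subsection{The diagonal Hodge spaces}\label{hodgesec}
In \cite{How1}, the diagonal $\Z_2$ Hodge space $H_{qq}(\Sigma)$ is identified with the $\Z_2$ torus invariant Chow group of $X$. The edge map $f^\R_q:H_{qq}(\Sigma)\to H_q(X(\R))$ sends the class of a $q$ dimensional orbit closure to $[V(\sigma)(\R)]$. Its image can be described using intersection cohomology.

\begin{proposition}
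There is a natural map $H^q(X(\R))\to\IH^q(X(\R))$, and its kernel is the annihilator of the image of $f^\R_q$.
\end{proposition}

To prove the proposition, let $\pi:Y\to X$ be a toric resolution. By Lemma \ref{cells} and the connectedness of $Y(\C)$, the group $H^0(Y(\R))$ is spanned by $1$. This section is nonzero on the torus, so it spans $\IH^0(X(\R))$. Thus there is a unique nonzero map $\Z_2\to\I_X^\R$, and $\pi^*$ is its composite with the inclusion of the summand $\I_X^\R$. The kernel in question is therefore the kernel of $\pi^*$, which is the annihilator of $\pi_*H_q(Y(\R))$.

Again by Lemma \ref{cells}, the group $H_q(Y(\R))$ is spanned by orbit closures. Each of these maps birationally onto an orbit closure of $X$, or onto one of smaller dimension. Every $q$ dimensional $V(\sigma)$ arises in the first way, from a cone $\tau\subset\sigma$ with $\dim\tau=\dim\sigma$. Hence $\pi_*H_q(Y(\R))$ is the image of $f^\R_q$, as required.

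\section{Examples}\label{exsec}
We end with a computation and a counterexample.

\begin{example}
Toric surfaces.
\end{example}
Let $\Sigma$ be a complete two dimensional fan with $n$ maximal cones. Suppose that for $\nu$ of them the primitive ray generators span a sublattice of even index. In the minimal resolution $Y$, the fiber over a singular point is a chain of rational curves. The determinant of its intersection matrix is the index of the cone, up to sign. The matrix is tridiagonal with entries $1$ next to the diagonal, so its corank mod $2$ is at most one. The second Betti number of $Y(\C)$ is $n-2$ plus the number of exceptional curves. By (\ref{poincare}), the intersection Betti numbers of $X_\Sigma(\R)$ are
$$[\,1\quad n-2+\nu\quad 1\,].$$
For the normal fan of the Fano polygon with vertices $\pm e_1,\pm e_2$ we have $n=\nu=4$. We get $[\,1\ \ 6\ \ 1\,]$ for the real points and $[\,1\ \ 0\ \ 6\ \ 0\ \ 1\,]$ for the complex points.

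\begin{example}
A normal projective surface $X$ with $\dim\IH^*(X(\R))>\dim\IH^*(X(\C))$.
\end{example}
We contract a cycle of four nonreal curves on a maximal surface. Give the variables $s,t,x,y$ the weights $1,1,2,3$, and set
$$x_1=s^2-t^2,\quad x_2=t^2-s^2,\quad x_3=-\tfrac12(s^2+t^2),\quad P=(x-x_1)(x-x_2)(x-x_3),$$
$$k_1=s(s^2-4t^2),\quad k_2=t(t^2-4s^2),\quad g=k_2^2+(x-x_2)\,\frac{k_1^2-k_2^2}{x_1-x_2}.$$
We have $k_1=k_2\neq0$ at the point $s=t$, and $k_1=-k_2\neq0$ at the point $s=-t$. So $g$ is a polynomial of weight $6$, and it restricts to $k_i^2$ on the curve $x=x_i$ for $i=1,2$.

The curve $P=0$ in the quadric cone $\mathbb P(1,1,2)$ has six nodes, all real. They lie over $s^2=t^2$, $3s^2=t^2$ and $s^2=3t^2$. Each node is on $x=x_1$ or $x=x_2$, and $g>0$ there. Hence for small $\eta>0$ the surface
$$Y_0=\{y^2=P-\eta g\}\subset\mathbb P(1,1,2,3)$$
is smooth. It is a del Pezzo surface of degree one, so $\dim H^*(Y_0(\C))=11$.

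In the real cone minus its vertex, the set $P>0$ has five components. One lies above the three curves $x=x_i$. The other four lie between the lowest two curves, and are separated by the four nodes on $x=x_3$. The closures of these regions meet only at nodes, where $g>0$. So for small $\eta$ the surface $Y_0(\R)$ has at least five components, and its Betti sum is at least $10$. This sum is at most $11$ by the Smith--Thom inequality, and it is odd because $\chi(Y_0(\R))\equiv\chi(Y_0(\C))$ mod $2$. Thus it equals $11$.

For $i=1,2$, the preimage of $x=x_i$ in $Y_0$ consists of two conjugate $(-1)$-curves
$$E_i=\{x=x_i,\ y=\sqrt{-\eta}\,k_i\}\quad\mbox{and}\quad\overline E_i=\{x=x_i,\ y=-\sqrt{-\eta}\,k_i\}.$$
They meet transversally at the three real points where $k_i=0$. By the values of $k_1$ and $k_2$ at $s=\pm t$, each of $E_1,\overline E_1$ meets each of $E_2,\overline E_2$ transversally at one nonreal point. Let $Y$ be the blow-up of $Y_0$ at the six real points. Then
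$$\dim H^*(Y(\R))=\dim H^*(Y(\C))=17.$$
The strict transforms of the four curves form a cycle $F$ of $(-4)$-curves with no real points.

Let $H$ be the pull-back of the ample class $-K_{Y_0}$, and let $D$ be the sum of the six exceptional curves. Then $K_Y=-H+D$ and $F=4H-2D$, so
$$K_Y+F=H+\tfrac12F.$$
This class has degree $1+\frac12(-4+1+1)=0$ on each component of $F$. It is positive on every other irreducible curve, since $H$ vanishes only on the exceptional curves and these meet $F$. Its square is $3$. By the abundance theorem for log surfaces \cite{Fuj}, if $F$ is a reduced normal crossing divisor and $K_Y+F$ is nef, then a multiple of $K_Y+F$ is base point free. We obtain a birational morphism $\pi:Y\to X$ onto a normal projective real surface, which contracts $F$ to a point $z$ and is an isomorphism elsewhere.

As $F(\R)$ is empty, the real direct image has zero stalk at $z$. Hence $\I^\R_X=\pi_*\Z_2$. On the complex points, let $\mathscr S$ be the skyscraper sheaf $\Z_2$ at $z$, placed in degree $2$. The Gysin and restriction maps of the strict transforms of $E_1$ and $E_2$ give maps
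$$\mathscr S^{\oplus2}\longrightarrow\pi_*\Z_2\longrightarrow\mathscr S^{\oplus 2}.$$
The composite is their intersection matrix $\left(\begin{smallmatrix}-4&1\\1&-4\end{smallmatrix}\right)$, which is invertible mod $2$. So $\mathscr S^{\oplus2}$ is among the discarded summands, and
$$\dim\IH^*(X(\C))\leq15<17=\dim\IH^*(X(\R)).$$
Thus the hypothesis of split singularities cannot be dropped from the theorem of Section \ref{smithsec}.

\end{document}
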